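# Direction, width and intensity of the jets tunneling from a trapped vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the angular distribution of the flux tunneling from a vortex state when the confining barrier has a noncircular outer edge. Starting from the time-dependent Gross–Pitaevskii equation, we prove that for a thick barrier the distribution is given by a Fresnel transform built from the shape of the edge, and we bound the error. The result holds for any smooth convex edge, for interactions of either sign, and for charges that may grow in proportion to the size of the trap. For an ellipse it reduces to an elementary function, valid from the circle to strongly elongated shapes. It describes two Gaussian jets, rotated from the short axis by an angle set by the vortex charge. These jets are not caustics, and they are narrowest at an intermediate eccentricity.

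---

Vortices carry quantized angular momentum in condensates and in beams of light. A vortex held behind a finite barrier leaks out, and the pattern of the leak reflects both its circulation and the shape of the trap. Cohen *et al.* [1] found that an elliptical trap emits jets. Their differential escape rate rests on an adiabatic hydrodynamic approximation and requires a numerical integration of tracer trajectories. It diverges in the jet direction, which was interpreted as a caustic, so it gives neither the width nor the peak intensity of a jet. Here we obtain the rate in closed form, with a proved error bound, in the limit of a thick barrier. The geometry is that of the waveguide simulated in Ref. [1], with a circular inner wall and a noncircular outer edge.

For a circular trap, tunneling with angular momentum is a radial problem [2,3], and a vortex source in a uniform field can be solved exactly [4]. Gurvitz [5] expressed multidimensional partial widths through the bound state and the scattering states of the outer barrier, a splitting that we also use. He found a Gaussian lateral distribution for barriers that depend on one coordinate. Creagh [6] showed, to first order in the deformation, that a nearly circular resonator can emit very directionally. Rigorous width asymptotics for general barriers are known for the lowest state of a linear well [7,8]. To our knowledge, no controlled formula exists for the pattern of a vortex at finite deformation, even without interaction.

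We set $\hbar=m=1$ and consider the Gross–Pitaevskii equation

$$i\partial_t\psi=-\tfrac12\nabla^2\psi+V_{trap}\psi+\lambda|\psi|^2\psi .\tag{1}$$

As in Ref. [1], the state is prepared in a closed well $V_{well}$, which is replaced by $V_{trap}$ at $t=0$. In polar coordinates,

$$V_{well}=W(r)+U,\qquad V_{trap}=W(r)+V(\xi),\qquad \xi=r-b-h(\theta).\tag{2}$$

The real potential $W$ vanishes for $r>a$. The edge $\xi=0$ is a convex curve with $\min h=0$, so $b$ is its distance from the axis. The profile $V$ equals $U$ for $\xi<0$ and $0$ for $\xi>\ell$. It is either a step ($\ell=0$) or a continuous ramp with a continuous derivative $V'<0$ on $0<\xi\le\ell$, such as a linear or parabolic fall.

The initial state $\phi=f(r)e^{i\nu\theta}$, with $f$ real, is a square integrable stationary solution in $V_{well}$ with chemical potential $0<\mu<U$. We write $V_0=U-\mu$ and

$$\kappa=\sqrt{2V_0},\quad k=\sqrt{2\mu},\quad q=\sqrt{\kappa^2+\frac{\nu^2}{b^2}},\quad p=\sqrt{k^2-\frac{\nu^2}{b^2}},\quad \alpha=\arcsin\frac{\nu}{kb}.\tag{3}$$

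We let $b\to\infty$ with $\mu$ and $V$ fixed. Everything else may vary with $b$, provided that for fixed $\eta>0$ and $C_j$

$$\begin{gathered}a\le(1-\eta)b,\qquad |\nu|\le(1-\eta)kb,\qquad |h^{(j)}|\le C_jb\quad(j\ge0),\\ |W|,\,|f|,\,|\lambda|\le C_0,\qquad |\lambda|f^2\le\kappa^2/4\ \text{ for } r\ge a .\end{gathered}\tag{4}$$

The interaction inside the core need not be small, and the vortex need not be stable.

Put $\psi=e^{-i\mu t}(\phi+w)$, and let $H=-\frac12\nabla^2+V(\xi)$ describe the barrier with the well filled in. The radiated field $w$ starts from zero and obeys

$$i\partial_tw=(H-\mu)w+F+Ww+\lambda B,\tag{5}$$

where $F=(V-U)\phi$ and $B=|\phi+w|^2(\phi+w)-|\phi|^2\phi$. The potential in $H$ is bounded, nonnegative and compactly supported, so $H$ has a complete orthonormal set of scattering states $\Phi_{E\beta}$ [9]. Each is a plane wave of amplitude $1/2\pi$, energy $E$ and direction $\beta$, plus an incoming wave. With $\hat w(E,\beta)=\langle\Phi_{E\beta},w\rangle$, the number of particles per unit angle that have tunneled by time $t$ and will leave in the direction $\beta$ is

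$$N(t,\beta)=\int_0^{E_*}|\hat w(E,\beta)|^2\,dE,\qquad E_*=\mu+V_0/2 .\tag{6}$$

The upper limit excludes fast particles, such as those produced by the sudden opening of the trap.

Below, $C$ and $c$ denote positive constants independent of $b$, and $\delta>0$ is arbitrarily small. We write $X\lesssim Y$ if $X\le Cb^{M\delta}Y$ for some fixed number $M$. A quantity is *negligible* if it is smaller than every power of $1/b$. The $L^2$ norms on the plane and on the circle are $\|\cdot\|$ and $\|\cdot\|_\theta$.

We begin with the tail of the vortex and its passage through the edge, which are one-dimensional problems. For $r\ge a$ we have $f''+f'/r=(\kappa^2+\nu^2/r^2+2\lambda f^2)f$, and the bracket is at least $\kappa^2/2$. By the maximum principle we may take $f>0$ and $f'<0$ there. The function $Q=-f'/f$ satisfies

$$Q'=Q^2-Q/r-\kappa^2-\nu^2/r^2-2\lambda f^2 .$$

Since $Q$ stays positive, $Q\ge\kappa/\sqrt2$. Hence $f$ is exponentially small in $b$ for $r\ge(1-\eta/2)b$. In this region $Q$ is bounded, since it would otherwise blow up at finite $r$. Integrating the equation for $Q-(\kappa^2+\nu^2/r^2)^{1/2}$ inward from infinity shows that this difference is $O(1/b)$. Therefore, for $|r-b|\le\sqrt b$,

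$$\frac{\phi}{f(b)}=e^{i\nu\theta-q(r-b)}\left[1+O\!\left(\frac{1+|r-b|^2}{b}\right)\right],\tag{7}$$

and the first two derivatives of the correction obey the same bound.

We need the response of the edge at energies $|E-\mu|\le d$. Here $d<V_0/2$ is fixed and small enough that $|\nu|\le(1-\eta/2)b\sqrt{2E}$. In the stationary calculation, up to Eq. (19), the quantities $k,p,\alpha$ are taken at energy $E$, while $q$ keeps its value (3). Let $q_E=[2(U-E)+\nu^2/b^2]^{1/2}$ and $\gamma=-U/(U+E-\mu)$, and define $X(\xi)$ and $T$ by

$$\begin{gathered}-\tfrac12X''+\left(V+\frac{\nu^2}{2b^2}-E\right)X=(U-V)e^{-q\xi},\\ X\propto e^{q_E\xi}\quad(\xi<0),\qquad X=\gamma e^{-q\xi}+Te^{ip\xi}\quad(\xi>\ell).\end{gathered}\tag{8}$$

The homogeneous problem has only the zero solution, because its current vanishes on the left. Thus $X$ and $T$ exist, are unique, and depend smoothly on $E$ and $\nu/b$. At $E=\mu$ the sum $e^{-q\xi}+X$ solves the source-free equation, so $T\neq0$ is the transmission amplitude of the evanescent wave $e^{-q\xi}$. By compactness, $|T|$ is then bounded below. For a step, $T=2q/(q-ip)$ at $E=\mu$.

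We now turn to two dimensions. The shape of the edge enters through a function $g$ and its Fresnel transform $\tilde g$,

$$g(\theta)=e^{-(q+ip)h(\theta)}=\sum_ng_ne^{in\theta},\qquad \tilde g(\theta)=\sum_ng_n\,e^{-in^2/2pb}\,e^{in\theta}.\tag{9}$$

Since $h\ge0$ and $|h''|\le Cb$, we have $|h'|\le C\sqrt{bh}$, so $\sqrt h$ has Lipschitz constant $C\sqrt b$. It follows that

$$\|g\|_\theta^2\ge cb^{-1/2},\qquad |g^{(j)}|\le Cb^{j/2}(1+h)^j|g|,\qquad \|g^{(j)}\|_\theta\lesssim b^{j/2}\|g\|_\theta .\tag{10}$$

In particular, $g$ is negligible where $h>b^\delta$, and so is the part of its Fourier series with $|n|>L=b^{1/2+\delta}$.

Take a smooth cutoff $\chi$, equal to 1 on $[-1,1]$ and 0 outside $[-2,2]$. The sum

$$v=\sum_n\chi(n/L)\,g_n\,\frac{H^{(1)}_{\nu+n}(kr)}{H^{(1)}_{\nu+n}(kb)}\,e^{i(\nu+n)\theta}\tag{11}$$

is an exact outgoing free wave. We evaluate it with Debye's expansion [10],

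$$\begin{gathered}H^{(1)}_l(kr)=\sqrt{2/\pi}\,(k^2r^2-l^2)^{-1/4}e^{iS_l(r)-i\pi/4}\,[1+\cdots],\\ S_l(r)=\sqrt{k^2r^2-l^2}-l\arccos(l/kr).\end{gathered}\tag{12}$$

The bracket is an asymptotic series in $1/kr$ with coefficients smooth in $l/kr$. The expansion is uniform, and may be differentiated in $r$, when $|l|/kr$ stays below a constant smaller than 1.

At infinity $v\simeq(kr)^{-1/2}e^{ikr}A(\theta)$, and the $n$th term acquires the phase $-n\pi/2-S_{\nu+n}(b)$, apart from a constant. Since

$$S_{\nu+n}(b)=S_\nu(b)-n\left(\frac\pi2-\alpha\right)+\frac{n^2}{2pb}+O\!\left(\frac{|n|^3}{b^2}\right),$$

Parseval's identity gives

$$\left\|\,|A(\theta)|-\sqrt{pb}\,|\tilde g(\theta-\alpha)|\,\right\|_\theta\lesssim\|g\|_\theta .\tag{13}$$

Next we show that on the strip $\Sigma=\{-1\le\xi\le\ell\}$,

$$\left\|v-e^{i\nu\theta+ip(r-b)}g\right\|_{H^2(\Sigma)}\lesssim\|g\|_\theta .\tag{14}$$

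Consider first the annulus $b-1\le r\le b+Cb^{4\delta}$. There $\partial_rS_{\nu+n}=p+O(L/b)$. The Hankel ratio in (11) therefore differs from $e^{ip(r-b)}$ by $\lesssim b^{-1/2}$, together with two radial derivatives. Parseval's identity on each circle and integration with $r\,dr$ give (14) in the annulus.

On the rest of the strip $g$ is negligible, and we must show the same for $v$. Equation (11) expresses $e^{-i\nu\theta}v$ as an angular convolution of $g$ with a kernel. Let

$$\Theta(r)=\arccos(\nu/kr)-\arccos(\nu/kb).$$

By (12), up to a negligible remainder, the $n$th Fourier coefficient of the kernel is $e^{-in\Theta(r)}$ times a factor whose $j$th derivative in $n$ is $O((L/b)^j)$. Repeated summation by parts shows that only angles within $b^{-1/2+2\delta}$ of $\theta_0=\theta-\Theta(r)$ contribute to $v(r,\theta)$. By the Lipschitz bound on $\sqrt h$, the field $v$ and its derivatives are then negligible unless $h(\theta_0)\le Cb^{4\delta}$.

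Suppose that this inequality holds. The point $(r,\theta)$ lies on the straight ray that leaves $(b,\theta_0)$ at the angle $\alpha$ to the radius. The normal to the edge at $\theta_0$ is nearly radial, so the ray crosses the tangent line there at an angle bounded away from zero. By convexity, the strip extends at most a distance $\ell$ beyond this line. The ray therefore leaves the strip permanently after a length $Cb^{4\delta}$, and any point of the strip on it lies in the annulus. This proves (14).

These pieces combine into an approximate solution of the driven stationary problem,

$$\begin{gathered}u=\chi_0\,e^{i\nu\theta}|g|\,X(\xi)+\chi_1D,\\ D=\gamma\left[\frac{\phi}{f(b)}-e^{i\nu\theta-q(r-b)}\right]+T\left[v-e^{i\nu\theta+ip(r-b)}g\right].\end{gathered}\tag{15}$$

The smooth cutoff $\chi_0(r)$ rises from 0 to 1 between $b/4$ and $b/2$, and $\chi_1(\xi)$ does so between $-1$ and $0$. We claim that

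$$(H-E)u=-F/f(b)+\mathcal R,\qquad \|\mathcal R\|_{L^2(\xi<\ell)}\lesssim\|g\|_\theta .\tag{16}$$

For $\xi>\ell$, Eq. (15) reduces to $u=\gamma\phi/f(b)+Tv$, so there $\mathcal R=-\gamma\lambda|\phi|^2\phi/f(b)$ exactly. For $\xi<\ell$, apply $H-E$ to $e^{i\nu\theta}|g|X$ and use (8). What remains besides the source comes from $r^{-1}\partial_r$, from $\nu^2/r^2-\nu^2/b^2$, and from angular derivatives of $h$. Each such term is bounded by

$$Cb^{-1/2}(1+h+|\xi|)\,|g|\,e^{-q_E|\xi|},$$

whose norm is $\lesssim\|g\|_\theta$. Derivatives of $\chi_0$ give negligible terms. The term $\chi_1D$ and the difference between the two sources are controlled by (7) and (14). This proves (16).

It remains to check that the small residual also radiates little. Let $\Phi=\int\tau(\beta)\Phi_{E\beta}\,d\beta$ with $\|\tau\|_\theta=1$, and let $R_0=O(b)$ be a radius beyond which $V=0$. We show that

$$\int_{\xi<\ell}|\Phi|^2\le C,\qquad \int_{r<R}|\Phi|^2\le CR\quad(R\ge R_0),\tag{17}$$

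using the multiplier method of Rellich and Morawetz [11]. Multiply $(H-E)\Phi=0$ by $2r\partial_r\bar\Phi+\bar\Phi$, take the real part, and integrate over $r<R$. Writing $\Phi=(2\pi r)^{-1/2}\sum_ly_l(r)e^{il\theta}$ outside, we obtain

$$\begin{gathered}\int_{r<R}\left[2r|V'||\Phi|^2+|\nabla\Phi|^2+2(E-V)|\Phi|^2\right]=\sum_l\left[R\,\mathcal E_l(R)-\frac{|y_l(R)|^2}{2R}\right],\\ \mathcal E_l=|y_l'|^2+\left(k^2-\frac{l^2-1/4}{r^2}\right)|y_l|^2 .\end{gathered}\tag{18}$$

For a step, $|V'|$ is a delta function of weight $U$. The radial equation gives $\mathcal E_l'=2(l^2-\frac14)|y_l|^2/r^3$. Hence $\mathcal E_l(R)\le\mathcal E_l(\infty)$ for $l\ne0$, and $\mathcal E_0(R)\le2\mathcal E_0(\infty)$ for large $b$. The sum of the $\mathcal E_l(\infty)$ is fixed by the equal incoming and outgoing fluxes. The right side of (18) is thus at most $CR$.

To control the negative term on the left, choose $\xi_0\ge0$ such that $V\ge U-V_0/4$ for $\xi<\xi_0$. In that region $\nabla^2|\Phi|^2\ge V_0|\Phi|^2$. Multiply this inequality by $Z=1-(1+\xi-\xi_0)^2$ in the collar $\xi_0-1<\xi<\xi_0$, continued by $Z=1$ further inside. Since $\nabla^2Z\le-1$ in the collar, Green's formula yields

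$$\int_{\xi<\xi_0}|\Phi|^2\le C\oint_{\xi=\xi_0}|\Phi|^2 .$$

For a step take $\xi_0=0$. For a ramp, average over $\xi_0$ in a fixed interval $[\xi_1,2\xi_1]$, and note that $|V'|$ is bounded below on $[\xi_1,\ell]$. In both cases $\int_{\xi<\ell}|\Phi|^2\le CJ$, where $J=\int|V'||\Phi|^2$. Equation (18) now gives

$$(2b-C)J+k^2\int_{\xi>\ell,\ r<R}|\Phi|^2\le CR .$$

Taking $R=R_0$ shows that $J\le C$, and (17) follows.

By (16) and (17), $|\langle\Phi,\mathcal R\rangle|\lesssim\|g\|_\theta$, the exterior cubic term being exponentially small. On the other hand, Green's formula on a large disk gives

$$\langle\Phi,(H-E)u\rangle=(2\pi)^{-1/2}\,T\int\bar\tau A\,d\beta$$

up to a constant phase. Since $\tau$ is arbitrary, (13) implies

$$\left\|\sqrt{2\pi}\,|\hat F(E,\beta)|-f(b)|T|\sqrt{pb}\,|\tilde g(\beta-\alpha)|\right\|_\theta\lesssim f(b)\|g\|_\theta .\tag{19}$$

The relative error here is $\lesssim b^{-1/2}$.

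From now on all parameters are taken at $E=\mu$. Equation (19) leads to the differential and total escape rates, in particles per unit time,

$$\boxed{\ \frac{dI}{d\beta}=pb\,|T|^2f(b)^2\,\big|\tilde g(\beta-\alpha)\big|^2,\qquad I=pb\,|T|^2f(b)^2\int_0^{2\pi}e^{-2qh}\,d\theta .\ }\tag{20}$$

We now prove that the solution of Eq. (1) radiates at this rate. By (10), the energy derivative of $\tilde g(\beta-\alpha)$ has norm at most

$$C\left(\|hg\|_\theta+\|g'\|_\theta+\|g''\|_\theta/b\right)\lesssim b^{1/2}\|g\|_\theta .$$

Hence, for $|E-\mu|\le d$,

$$\int\left|2\pi|\hat F(E,\beta)|^2-\frac{dI}{d\beta}\right|d\beta\lesssim I\left(b^{-1/2}+b^{1/2}|E-\mu|\right).\tag{21}$$

Let $w_0$ solve (5) without its last two terms, and let $N_0$ be its distribution (6). Then

$$|\hat w_0|^2=|\hat F|^2\,\frac{4\sin^2[(E-\mu)t/2]}{(E-\mu)^2},$$

and the last factor has integral $2\pi t$ over the real line. Energies with $|E-\mu|>d$ contribute at most $4\|F\|^2/d^2$, and $\|F\|^2\le CI$ by (7) and the decay of $f$. Integrating (21) against this factor gives

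$$\int\left|N_0-t\frac{dI}{d\beta}\right|d\beta\lesssim I\left[tb^{-1/2}+b^{1/2}\ln(2+t)\right].\tag{22}$$

The omitted terms act mainly in the core, which waves below the top of the barrier hardly reach. To use this, we first need a rough bound on $w$. Equation (1) is locally well posed in $H^1$ and conserves the particle number and the energy [12]. Expanding the energy minus $\mu$ times the particle number about $\phi$ gives

$$\|\nabla w\|^2\le C\left(\|F\|\|w\|+\|w\|^2+\|w\|_{L^4}^4\right).$$

In two dimensions $\|w\|_{L^4}^4\le C\|w\|^2\|\nabla w\|^2$. So, as long as $\|w\|$ is small, $\|w\|_{H^1}\le C(\|w\|+\|F\|)$. Also $|B|\le C(f^2|w|+|w|^3)$ and $\|w\|_{L^6}\le C\|w\|_{H^1}$. Equation (5) then gives $d\|w\|/dt\le C\|F\|+C|\lambda|\|w\|$, and therefore

$$\|w\|_{H^1}\le C(1+t)e^{C|\lambda|t}\|F\| .\tag{23}$$

We have $\|F\|\le Ce^{-c_0b}$ for some $c_0>0$. The solution thus exists, and $w$ stays exponentially small, up to the time

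$$t_{max}=\min\left(c_1b/|\lambda|,\ e^{c_1b}\right)$$

with a sufficiently small constant $c_1$.

Let $P$ project onto the energies of $H$ below $E_*$. Let $\chi_2(r)$ be a smooth cutoff equal to 1 for $r\le b-1$ and 0 for $r\ge b$, and put $H_U=-\frac12\nabla^2+U$. Integrating the $z$ derivative of $e^{-zH_U}\chi_2e^{zH}P$ gives

$$\chi_2P=-\tfrac12\int_0^\infty e^{-zH_U}[\nabla^2,\chi_2]\,e^{zH}P\,dz .$$

The commutator is supported in $r\ge b-1$, and it is bounded on the range of $P$. We restrict this identity to the disk $r<(1-\eta/2)b$ and use the Gaussian decay of the heat kernel. After decreasing $c_0$ if necessary,

$$\left\|P\,\mathbf 1_{r<(1-\eta/2)b}\right\|\le C\int_0^\infty\exp\left[-\frac{zV_0}{2}-\frac{(\eta b/2-1)^2}{2z}\right]dz\le Ce^{-c_0b}.\tag{24}$$

Outside that disk $W$ vanishes and $f^2$ is exponentially small. Consequently

$$\|P(Ww+\lambda B)\|\le C\left(e^{-c_0b}\|w\|+\|w\|_{H^1}^3\right).$$

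Duhamel's formula and (23) give $\|P(w-w_0)\|\le Ce^{-c_0b/2}\|F\|$ for $t\le t_{max}$, if $c_1$ is small enough. Since $\|w_0\|\le t\|F\|$, replacing $N_0$ by $N$ adds only an exponentially small multiple of $(1+t)I$ to (22). The logarithm in (22) is $\lesssim1$ for $t\le b$, and for $t\ge b$ its term is absorbed by the first one.

We have thus proved the following. *Under conditions (4), for every $\delta>0$ and all sufficiently large $b$,*

$$\boxed{\ \int_0^{2\pi}\left|\frac{N(t,\beta)}{t}-\frac{dI}{d\beta}\right|d\beta\le C_\delta\,I\,b^{\delta}\left(\frac1{\sqrt b}+\frac{\sqrt b}{t}\right),\qquad 1\le t\le t_{max}.\ }\tag{25}$$

The rate (20), with the bound (25), is our main result. The pattern is established after a time of about $\sqrt b$, well before $t_{max}$. For given $\mu$ and $\nu$, the core and the interaction enter only through the density $f(b)^2$.

For an ellipse of aspect ratio $\epsilon$, we have $b+h=b(\sin^2\theta+\epsilon^2\cos^2\theta)^{-1/2}$. Put $s=1-\epsilon^2$ and $\zeta=\epsilon^2+isq/p$. Then (25) remains true, uniformly for $\epsilon_0\le\epsilon\le1$ with any fixed $\epsilon_0>0$, if (20) is replaced by

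$$\boxed{\ \frac{dI}{d\beta}=\frac{pb\,|T|^2f(b)^2}{|\zeta|}\,\exp\left[-\frac{qb\,(1-\epsilon^2)}{|\zeta|^2}\cos^2(\beta-\alpha)\right].\ }\tag{26}$$

To see this, note that $h=\frac12sb\cos^2\theta\,[1+O(s\cos^2\theta)]$. If $s\le b^{-1/2}$, then

$$\|\tilde g-g\|_\theta\le\|g''\|_\theta/2pb\le Cs\|g\|_\theta,\qquad |\zeta|=1+O(s),$$

so (26) has relative error $O(s)$ in the integral norm.

If $s\ge b^{-1/2}$, let $\vartheta$ be the angle measured from either end of the short axis. Up to a relative error $O(1/sb)$ in norm, $g$ is the periodic sum of the Gaussians $\exp[-\frac12(q+ip)sb\,\vartheta^2]$. The map $g\mapsto\tilde g$ is the unitary operator $\exp(i\partial_\theta^2/2pb)$. It sends each Gaussian exactly to

$$\zeta^{-1/2}\exp\left[-(q+ip)sb\,\vartheta^2/2\zeta\right].$$

Now $\mathrm{Re}[(q+ip)/\zeta]=q/|\zeta|^2$, and $|\zeta|$ is bounded above and below. The Gaussians overlap negligibly, and replacing $\vartheta^2$ by $\sin^2\vartheta$ costs another $O(1/sb)$. In both cases the relative error is $O(b^{-1/2})$, which proves (26).

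Equation (26) covers the whole passage from isotropic emission to jets. For a nearly circular edge it is the exponential of a $\cos2(\beta-\alpha)$ modulation, the form found by Creagh for weakly deformed resonators [6]. Once $qb(1-\epsilon^2)\gg1$, the flux forms two Gaussian jets with directions and angular variance

$$\beta_\pm=\pm\frac\pi2+\arcsin\frac{\nu}{kb},\qquad \sigma^2=\frac{\epsilon^4+(q/p)^2(1-\epsilon^2)^2}{2qb\,(1-\epsilon^2)} .\tag{27}$$

Their peak intensity is the prefactor in (26). The direction has a simple meaning: a particle leaves where the barrier is thinnest and keeps its angular momentum $\nu$. At fixed eccentricity, the deflection becomes comparable to the width when $|\nu|$ is of order $\sqrt{\kappa b}$.

Elongating the trap does not narrow the jets indefinitely, because a smaller emitting spot diffracts more. Minimizing (27) over $\epsilon$, and using $p^2+q^2=2U$, gives

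$$1-\epsilon_{opt}^2=\frac{p}{\sqrt{2U}},\qquad \sigma_{min}^2=\frac{\sqrt{2U}-p}{pqb}.\tag{28}$$

The Gaussian calculation also applies to any fixed convex shape whose closest points to the axis are nondegenerate. Each such point emits one jet, with $\epsilon^2$ replaced by $b$ times the local curvature.

In the notation of Ref. [1], our large parameter is $\kappa b=2\Delta u$. For fixed $\nu$, the exponential attenuation $e^{-2\kappa(b+h)}$ at the edge agrees with the one used there. The mechanism of the jets is different, however. The profile (26) is smooth, and by (25) any additional spike could carry only a vanishing fraction of the flux. Jets form even at $\nu=0$ and at small eccentricity. Behind a thick barrier they are therefore diffracting beams selected by the barrier thickness, and the vortex steers them.

The result is asymptotic, and we have not computed the constants in (25). It does not decide whether caustics matter for the thin barriers, with $\Delta u$ of order one, that were also studied in Ref. [1]. It assumes that the potential levels off within a layer of fixed thickness, so it does not cover the unbounded parabola used in their tracer calculation. Charges $|\nu|\ge kb$, and times long enough to deplete the vortex, also remain open.

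In summary, we have derived the angular escape rate of a trapped vortex from the Gross–Pitaevskii equation, with a relative error that vanishes as the barrier thickens. The formula applies to every smooth convex edge and needs no numerical trajectories. For an ellipse it gives the direction, width and intensity of the jets in elementary form, together with the eccentricity that collimates them best.

**References**

[1] E. Cohen, S. Muenzel, J. Fleischer, V. Fleurov and A. Soffer, arXiv:1107.0627, Eq. (10); published with O. Farberovich in Phys. Rev. A **88**, 043833 (2013).

[2] L. D. Carr, M. J. Holland and B. A. Malomed, J. Phys. B **38**, 3217 (2005).

[3] G. Barni and T. Steingasser, arXiv:2604.08660.

[4] C. Bracher, T. Kramer and M. Kleber, arXiv:quant-ph/0207105.

[5] S. A. Gurvitz, arXiv:nucl-th/0111076.

[6] S. C. Creagh, arXiv:nlin/0703022; see also M. M. White and S. C. Creagh, arXiv:1203.5260.

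[7] B. Helffer and J. Sjöstrand, *Résonances en limite semi-classique*, Mém. Soc. Math. France **24–25** (1986).

[8] S. Fujiié, A. Lahmar-Benbernou and A. Martinez, arXiv:0811.0734.

[9] S. Agmon, Ann. Scuola Norm. Sup. Pisa **2**, 151 (1975).

[10] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), Ch. VIII.

[11] C. S. Morawetz and D. Ludwig, Commun. Pure Appl. Math. **21**, 187 (1968); for repulsive potentials see R. Lavine, Commun. Math. Phys. **20**, 301 (1971).

[12] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Ch. 4.
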